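\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fine}{\hfill$\square$\medskip}

\begin{document}

\title{The 2D Hubbard model on the honeycomb lattice:\\
a construction by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giuliani and Mastropietro on the half
filled Hubbard model on the honeycomb lattice. At weak coupling the free energy
and all the Schwinger functions are analytic, uniformly down to zero
temperature, and the two point function has the free Dirac singularity, with
renormalized residue and velocity. The proof uses no tree expansion, no cluster
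expansion and no determinant bound. We measure a Grassmann polynomial by its
supremum over all anticommuting operators of a given size. In this norm
Polchinski's equation obeys a maximum principle, power counting is the Schwarz
lemma, and one scalar differential inequality controls all the ultraviolet and
infrared scales. We also prove that, at second order, the interaction increases
the wave function renormalization and decreases the Fermi velocity.
\end{abstract}

\maketitle

\section{Introduction}

The two energy bands of a graphene sheet touch at two points, and at half
filling the excitations near these points behave as massless Dirac fermions in
$2+1$ dimensions \cite{Wa,Se}. By power counting, a weak short range
interaction is then irrelevant: it should change a few constants and leave the
infrared behavior intact. Giuliani and Mastropietro \cite{GM} turned this
expectation into a theorem for the Hubbard model. Their result is one of the
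few complete constructions of a gapless interacting ground state in two
dimensions.

The proof in \cite{GM} writes truncated expectations by the
Brydges--Battle--Federbush formula, bounds the resulting determinants, and sums
over Gallavotti--Nicol\`o trees and their field labels. This is done once for
the large frequencies and once for the infrared scales, and the expansion is
then modified to treat the Schwinger functions. The lectures \cite{Gi} give a
more accessible account of the same method, for the free energy. Kashima
\cite{Ka} treats the free energy of a wider class of half filled models, again
by a discrete multiscale expansion. The sum over scale trees can be traded for
an iteration in a Banach space \cite{GMR}, and the ultraviolet scales for an
improved determinant bound \cite{PS}, but each step still rests on a cluster
expansion.

The aim of this paper is to prove the theorem without this machinery. We regard
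a Grassmann polynomial as a holomorphic function on a ``polydisc'' of radius
$r$, whose points are the families of anticommuting operators of norm at most
$r$, and we use the supremum norm. Since these operators have square zero,
adding an independent Gaussian field of size $\gamma$ increases the radius only
to $\sqrt{r^2+\gamma^2}$. The heat operator in Polchinski's equation \cite{Po}
thus costs a first order change of the radius, just as a transport term does,
and a maximum principle follows. We apply it to the Hessian of the effective
potential. After the self-energy has been moved into the propagator, the
Hessian vanishes to second order at zero field, so that it is $O(r^2)$ by the
Schwarz lemma. No other power counting is needed. The same maximum principle
bounds all the Schwinger functions.

Non-perturbative estimates for Polchinski's equation go back to Brydges and
Kennedy \cite{BK}. The fermionic version \cite{BW} had a gap, see \cite{SW},
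and has been revisited by majorants \cite{KMS} and by binary trees \cite{ObS}.
The representation of Grassmann Gaussian fields by bounded operators is due to
Osterwalder and Schrader \cite{OS}. De Vecchi, Fresta and Gubinelli \cite{DFG}
combined it with a continuous scale decomposition. The work closest to ours is
that of Duch \cite{Du}, who solved Polchinski's equation for the massive
Gross--Neveu model without expansions, by a fixed point argument in a norm
built on the non-commutative probability space of \cite{DFG}. We owe to these
two papers the idea of estimating the flow in operator norm. The supremum over
\emph{all} anticommuting families, and the maximum principle that it yields,
are new as far as we know. Flows with a self-adjusting propagator are well
known, see \cite{Sa}, and the symmetries that protect the Fermi points are
those of \cite{GM}.

\section{The Model and the Main Results}

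\subsection{The model}

Let $\BB$ be the triangular lattice generated by $\frac12(3,\pm\sqrt3)$, and
let $\vec\delta_1=(1,0)$, $\vec\delta_{2,3}=\frac12(-1,\pm\sqrt3)$ and
$\Lambda=\BB/L\BB$. The honeycomb lattice is
$\Lambda\cup(\Lambda+\vec\delta_1)$. We label its two sublattices by
$\rho=1,2$, and we call $T$ its adjacency matrix. If
$\Psi^\pm_{\vec x,\sigma}$ are fermionic creation and annihilation operators
and $n_{\vec x,\sigma}=\Psi^+_{\vec x,\sigma}\Psi^-_{\vec x,\sigma}$, the
Hamiltonian is
\begin{equation}
H_\Lambda=-\sum_{\vec x,\vec y,\sigma}T_{\vec x\vec y}\,
\Psi^+_{\vec x,\sigma}\Psi^-_{\vec y,\sigma}
+U\sum_{\vec x}\big(n_{\vec x,\uparrow}-\tfrac12\big)
\big(n_{\vec x,\downarrow}-\tfrac12\big).
\end{equation}
The specific free energy is
$f_\beta(U)=-\lim_{L\to\infty}(\beta|\Lambda|)^{-1}\log{\rm Tr}\,
e^{-\beta H_\Lambda}$, and $e(U)=\lim_{\beta\to\infty}f_\beta(U)$.
For $\xx=(x_0,\vec x)$ let $\Psi^\pm_{\xx,\sigma}=e^{x_0H_\Lambda}
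\Psi^\pm_{\vec x,\sigma}e^{-x_0H_\Lambda}$. The Schwinger functions are the
Gibbs averages of the time ordered products,
\begin{equation}
S_n^{\beta,\Lambda}=\av{{\bf T}\,\Psi^{\varepsilon_1}_{\xx_1,\sigma_1}\cdots
\Psi^{\varepsilon_n}_{\xx_n,\sigma_n}}_{\beta,\Lambda},\qquad
S_n^\beta=\lim_{L\to\infty}S_n^{\beta,\Lambda},\qquad
S_n=\lim_{\beta\to\infty}S_n^\beta ,
\end{equation}
extended antiperiodically in the times. At equal times we antisymmetrize the
product. Any other ordering, such as the normal ordering of \cite{GM}, changes
$S_n$ by a $U$-independent linear combination of lower order functions, so the
choice does not matter for what follows.

The Fourier transform of a translation invariant kernel $F(\xx,\yy)$ is the
$2\times2$ matrix
\[
\hat F(\kk)_{\rho\rho'}=\int dx_0\sum_{\vec x\in\BB}e^{i\kk\cdot\xx}\,
F\big((x_0,\vec x+(\rho-1)\vec\delta_1),(0,(\rho'-1)\vec\delta_1)\big).
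\]
We write $\hat S(\kk)$ for the Fourier transform of the zero temperature two
point function $\av{{\bf T}\,\Psi^-_{\xx,\sigma}\Psi^+_{\yy,\sigma}}$.

\subsection{The non interacting case}

At $U=0$ the Wick rule holds, and the propagator $g$ has Fourier transform
$A(\kk)^{-1}$, where
\begin{equation}
A(\kk)=\begin{pmatrix}-ik_0&-v^*(\vec k)\\-v(\vec k)&-ik_0\end{pmatrix},\qquad
v(\vec k)=\sum_{j=1}^3e^{i\vec k\cdot(\vec\delta_j-\vec\delta_1)}
=1+2e^{-3ik_1/2}\cos\tfrac{\sqrt3k_2}2 .
\end{equation}
At finite $\beta$ and $L$, $\kk$ runs over the set ${\cal D}$ of momenta with
$k_0\in\frac{2\pi}\beta(\mathbb Z+\frac12)$ and $\vec k$ dual to $\Lambda$.
The matrix $A$ is $D(\kk)=(k_0^2+|v(\vec k)|^2)^{1/2}$ times a unitary matrix.
It is singular only at the Fermi points $\pp_F^\omega=(0,\vec p_F^{\,\omega})$,
$\vec p_F^{\,\omega}=(\frac{2\pi}3,\omega\frac{2\pi}{3\sqrt3})$, $\omega=\pm$.
Near them, $A(\pp_F^\omega+\kk')=A_\omega(\kk';1,\frac32)+O(|\kk'|^2)$, with
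\begin{equation}
A_\omega(\kk';z,c)=\begin{pmatrix}-izk_0&-c(-ik_1'+\omega k_2')\\
-c(ik_1'+\omega k_2')&-izk_0\end{pmatrix}.
\end{equation}
Hence $D$ is comparable to the distance from the Fermi points. From now on
$L\ge\beta$. Then
\begin{equation}\label{count}
\frac1{\beta|\Lambda|}\,\#\{\kk\in{\cal D}:D(\kk)\le\lambda\}\le
C\lambda\min(\lambda,1)^2\qquad\text{for all }\lambda>0,
\end{equation}
because the set is empty if $\lambda<\pi/\beta$, while
$1/L\le\min(\lambda,1)$ otherwise.

\subsection{The interacting case}

We prove the following form of Theorem 1 of \cite{GM}.

\medskip
{\bf Theorem 1.} {\it Fix $0<\theta<1$. There is $U_0>0$ such that the
following holds for $|U|\le U_0$.

(i) The limits $f_\beta$ and $S_n^\beta$ exist and extend analytically to the
complex disc $|U|\le U_0$. There $|f_\beta(U)-f_\beta(0)|\le C$ and
$|S_n^\beta|\le C_n$, uniformly in $\beta$ and in the space-time points. As
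$\beta\to\infty$ they converge, uniformly in $U$, to analytic functions $e(U)$
and $S_n$.

(ii) $\hat S(\kk)$ is singular only at the Fermi points: elsewhere it is
continuously differentiable. For small $\kk'$,
\begin{equation}\label{main}
\hat S(\pp_F^\omega+\kk')=\frac1Z\,A_\omega(\kk';1,v_F)^{-1}
\big(1+R(\kk')\big),\qquad\|R(\kk')\|\le C|\kk'|^\theta ,
\end{equation}
where $Z$ and $v_F$ are analytic in $U$, and real for real $U$.

(iii) $Z=1+aU^2+O(U^3)$ and $v_F=\frac32+bU^2+O(U^3)$, with $a>0$ and $b<0$.}

\medskip
{\bf Remarks.}

1) The proof of (i) and (ii) is self-contained. Besides elementary analysis, it
uses the Wick rule and the Dyson series in finite volume.

2) That $a$ and $b$ do not vanish is stated in the preprint version of
\cite{GM}, but no proof is given there. We prove it in Appendix \ref{appB},
which is a second order computation and plays no role in the construction. It
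quotes three moments of $|v|$ from \cite{BNSW}.

3) In (ii), the absence of other singularities should not be read as infinite
differentiability. The coefficient of $U^2$ in $\hat S$ is not $C^3$ at
$\kk=0$, see Appendix \ref{appB}.

\medskip
In Sec.~\ref{grass} we regularize the model and list its symmetries.
Sec.~\ref{norm} contains the norm and the maximum principle. In
Sec.~\ref{flow} we write the flow equation, and in Sec.~\ref{bound} we bound
its solution. Secs.~\ref{schw} and \ref{two} derive (i) and (ii). Some Fourier
estimates on the propagators are collected in Appendix \ref{appA}. Constants
$C$ may depend on $\theta$, but never on $U$, $\beta$, $L$ or the cutoffs.

\section{Renormalization Group Analysis}

\subsection{Grassmann integration}\label{grass}

Let $M\ge1$ be an ultraviolet cutoff, and discretize the time with step
$\eta=\beta/(2\lceil5\beta M\rceil)\le1/(10M)$. We take one Grassmann generator
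$\psi_\xi=\psi^\varepsilon_{\xx,\sigma}$ for each $\xi=(\xx,\sigma,\varepsilon)$
with $x_0\in\eta\mathbb Z\cap[0,\beta)$, and extend $\psi$ antiperiodically.
The resulting algebra has finite dimension. Integrals over times and labels
mean $\eta$ times the sum, and kernels are multiplied with this measure. Let
$\partial_\xi=\eta^{-1}\partial/\partial\psi_\xi$ be the left derivative, and
\[
(\phi,\phi')=\int d\xi\,\phi_\xi\phi'_\xi,\qquad
\Phi\cdot\partial=\int d\xi\,\Phi_\xi\partial_\xi,\qquad
\Delta_\Gamma=\frac12\int d\xi\,d\xi'\,\Gamma(\xi,\xi')\,
\partial_{\xi'}\partial_\xi .
\]
For an antisymmetric kernel $\Gamma$, $e^{\Delta_\Gamma}$ is the convolution
with the Gaussian integration of covariance $\Gamma$. Our covariances and
self-energies are antisymmetric, proportional to $\delta_{\sigma\sigma'}$, and
zero for $\varepsilon=\varepsilon'$. We identify a covariance with its block
$(\varepsilon,\varepsilon')=(-,+)$, and a self-energy with its block $(+,-)$.

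Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$, and let $f(u)=-u\chi'(u)$. For $t\ge0$ we define the
infrared cutoff $\mu=Me^{-t}$, the number $\nu=\min(\mu,1)$, and
\begin{equation}\label{gt}
\hat g_t=\big[\chi(D/M)-\chi(D/\mu)\big]A^{-1}
=\int_\mu^M\frac{d\lambda}\lambda\,f(D/\lambda)A^{-1}.
\end{equation}
Note that $g_0=0$, and that $g_t$ no longer depends on $t$ once
$\mu<\pi/(2\beta)$. We denote this final regime by $t=\infty$. The interaction
and the regularized expectations are
\begin{equation}
V^0=U\int d\xx\,\psi^+_{\xx,\uparrow}\psi^-_{\xx,\uparrow}
\psi^+_{\xx,\downarrow}\psi^-_{\xx,\downarrow},\qquad
\av{O}_t=\frac{\big(e^{\Delta_{g_t}}Oe^{-V^0}\big)(0)}
{\big(e^{\Delta_{g_t}}e^{-V^0}\big)(0)} .
\end{equation}

{\bf Lemma 1.} {\it $V^0$ and $g_t$ are invariant under:
(1) the exchange of the spins, and the phase rotations of each spin component;
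(2) the time translations, and the symmetries of the honeycomb lattice;
(3) the time reflection $\psi^\pm_{(x_0,\vec x),\sigma}\to
i(-1)^{\rho(\vec x)}\psi^\pm_{(-x_0,\vec x),\sigma}$.
For real $U$ they are real.}

\medskip
{\sc Proof.} This is clear for $V^0$. The covariance is $(-ik_0-T)^{-1}$ times
a real function of $k_0^2+T^2$. The matrix $T$ is real, commutes with the
lattice symmetries and anticommutes with $(-1)^\rho$. \fine

We call \emph{invariant} a kernel with the symmetries (1)--(3). By (3), an
invariant kernel is odd in the time difference between sites of the same
sublattice, and even otherwise. In particular,
\begin{equation}\label{tad}
\Delta_\Gamma V^0=0\qquad\text{for every invariant covariance }\Gamma .
\end{equation}
If $d$ is the Euclidean distance on the space-time torus, we let
\begin{equation}\label{kn}
\tn{B}_\nu=\max_\xi\int d\xi'\,\big(1+\nu\,d(\xi,\xi')\big)^{1+\theta}\,
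|B(\xi,\xi')| .
\end{equation}
This norm is submultiplicative and increases with $\nu$.

The Fermi points do not belong to ${\cal D}$, so we interpolate. We lift an
invariant self-energy $\Sigma$ to infinite space-time, keeping
$\Sigma(\xx,\yy)$ only if $\yy$ is closest to $\xx$ among its translates by the
periods, and dividing by the number of such translates. The lift has the same
symmetries and the same norm. Its Fourier transform $\hat\Sigma(\kk)$ is defined
for all real $\kk$, and agrees with the discrete one on ${\cal D}$. The
$C^{1+\theta}$ norm of $\hat\Sigma$ is at most $C\tn{\Sigma}_1$.

Every $\vec y\in\BB+\vec\delta_1$ is uniquely of the form
$\sum_jn_j\vec\delta_j$, with integers $n_j$ of sum $1$. We set
$\vec\delta(\vec y)=\vec\delta_j$, where $j\equiv n_1+2n_2+3n_3$ modulo $3$,
and $\kappa(\vec y)=\vec y\cdot\vec\delta(\vec y)$.

\medskip
{\bf Lemma 2.} {\it If $\Sigma$ is an invariant self-energy, then
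$\hat\Sigma(\pp_F^\omega+\kk')=A_\omega(\kk';z,\frac32z')
+O(\tn{\Sigma}_1|\kk'|^{1+\theta})$, where}
\begin{equation}\label{zz}
z=-\int dx_0\sum_{\vec x\in\BB}x_0\cos(\vec p_F^{\,+}\cdot\vec x)\,
\Sigma(\xx,0),\qquad
z'=-\frac13\int dy_0\sum_{\vec y\in\BB+\vec\delta_1}\kappa(\vec y)\,
\Sigma(\yy,0).
\end{equation}

{\sc Proof.} We need the first order Taylor polynomial at $\pp_F^\omega$. The
entry $\hat\Sigma_{11}$ is odd in $k_0$, so only its $k_0$ derivative survives.
The reflection $x_2\to-x_2$ exchanges $\vec p_F^{\,+}$ with
$\vec p_F^{\,-}\equiv-\vec p_F^{\,+}$, so this derivative is $-iz$ at both
points.

The entry $\hat\Sigma_{21}$ is even in $k_0$. Let
$s(\vec y)=\int dy_0\,\Sigma(\yy,0)$. From the definitions,
$e^{i\vec p_F^{\,\omega}\cdot(\vec y-\vec\delta_1)}
=\delta(\vec y)_1-i\omega\delta(\vec y)_2$, and the map
$\vec y\mapsto\vec\delta(\vec y)$ commutes with the six lattice symmetries that
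fix the origin. The vector $\sum s(\vec y)\vec\delta(\vec y)$ is invariant
under them, so it vanishes. The tensor
$\sum s(\vec y)\,\vec y\otimes\vec\delta(\vec y)$ is also invariant, so it is
$\frac12\sum s\kappa$ times the identity. Hence the Taylor polynomial of
$\hat\Sigma_{21}$ is $\frac12(\sum s\kappa)(ik_1'+\omega k_2')$.

Finally, the symmetry $\vec x\to\vec\delta_1-\vec x$ gives
$\hat\Sigma_{22}(k_0,\vec k)=\hat\Sigma_{11}(k_0,-\vec k)$ and
$\hat\Sigma_{12}(k_0,\vec k)=\hat\Sigma_{21}(k_0,-\vec k)$. \fine

\subsection{The supremum norm and the maximum principle}\label{norm}

A \emph{field of size $r$} is a family of operators $\phi_\xi$ on a finite
dimensional Hilbert space such that
$\phi_\xi\phi_{\xi'}+\phi_{\xi'}\phi_\xi=0$ and $\|\phi_\xi\|\le r$ for all
$\xi,\xi'$. Nothing is assumed about the adjoints. For $F$ in the Grassmann
algebra we define
\begin{equation}
\|F\|_r=\sup\{\|F(\phi)\|:\ \phi\text{ is a field of size }r\}.
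\end{equation}
For $r>0$ this is a norm, since the algebra acts faithfully on itself. It is
submultiplicative, it increases continuously with $r$, and
$|F(0)|\le\|F\|_r$. We say that an antisymmetric kernel $\Gamma$ has \emph{Gram
constant} $\gamma$ if $\Gamma(\xi,\xi')=\av{u_\xi,w_{\xi'}}$ for some vectors in
a Hilbert space with $\|u_\xi\|^2+\|w_\xi\|^2\le\gamma^2$.

\medskip
{\bf Lemma 3.} {\it Let $\Gamma$ have Gram constant $\gamma$.

(a) If $F$ has no terms of degree $0$ or $1$, then
$\|F\|_{r'}\le(r'/r)^2\|F\|_r$ for $r'\le r$.

(b) If the $\Phi_\xi$ are odd and $\|\Phi_\xi\|_r\le r'$, then
$\|F(\psi+\Phi)\|_r\le\|F\|_{r+r'}$.

(c) $\|e^{\Delta_\Gamma}F\|_r\le\|F\|_{\sqrt{r^2+\gamma^2}}$ for $r\ge0$.

(d) $|(\Delta_\Gamma F)(0)|\le\gamma^2r^{-2}\|F\|_r$.}

\medskip
{\sc Proof.} If $\phi$ is a field of size $r$, so is $z\phi$ for complex
$|z|\le1$. The Schwarz lemma for $z\mapsto F(z\phi)$ gives (a). Odd elements
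anticommute, so $\phi+\Phi(\phi)$ is a field of size $r+r'$. This gives (b).

For (c), let $\zeta_\xi=a(u_\xi)+a^*(w_\xi)$ act on the fermionic Fock space,
with vacuum $\Omega$ and parity operator $\Pi$. The $\zeta_\xi$ anticommute
because $\Gamma$ is antisymmetric. By the Wick rule, their vacuum expectations
are the Gaussian moments of covariance $\Gamma$. Given a field $\phi$ of size
$r$, the operators
\[
\phi'_\xi=\phi_\xi\otimes\Pi+1\otimes\zeta_\xi
\]
anticommute, and the compression of $F(\phi')$ to the vectors of the form
$(\,\cdot\,)\otimes\Omega$ is $(e^{\Delta_\Gamma}F)(\phi)$. It remains to bound
$\phi'_\xi$. Since $\Pi$ anticommutes with $\zeta_\xi$ and $\zeta_\xi^*$,
\[
\phi_\xi'^*\phi'_\xi\le\phi_\xi'^*\phi'_\xi+\phi'_\xi\phi_\xi'^*
=(\phi_\xi^*\phi_\xi+\phi_\xi\phi_\xi^*)\otimes1+\|u_\xi\|^2+\|w_\xi\|^2 .
\]
Now $\phi_\xi^2=0$, so the positive operators $\phi_\xi^*\phi_\xi$ and
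$\phi_\xi\phi_\xi^*$ have orthogonal ranges, and their sum has norm
$\|\phi_\xi\|^2$. Thus $\|\phi'_\xi\|^2\le r^2+\gamma^2$.

By (c) with radius zero, $|(e^{z\Delta_\Gamma}F)(0)|\le\|F\|_r$ for
$|z|\le r^2/\gamma^2$. Cauchy's estimate at $z=0$ gives (d). \fine

Below, a dot denotes $d/dt$ and $D^+$ is the upper right derivative in $t$.

\medskip
{\bf Lemma 4} (maximum principle){\bf .} {\it Let
$\dot F=\Delta_\Gamma F+\Phi\cdot\partial F+J$, where all the terms may depend
on $t$, $\Gamma$ has Gram constant $\gamma$ and $\Phi$ is odd. Let $r=r(t)>0$
be differentiable, and suppose that
\begin{equation}\label{speed}
\alpha:=\frac{\max_\xi\|\Phi_\xi\|_r}r+\frac{\gamma^2}{2r^2}<-\frac{\dot r}r .
\end{equation}
Then $D^+\|F\|_r\le\|J\|_r$. If $F$ has no terms of degree $0$ or $1$, then also}
\begin{equation}\label{mp2}
D^+\big(r^{-2}\|F\|_r\big)\le r^{-2}\big(2\alpha\|F\|_r+\|J\|_r\big).
\end{equation}

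{\sc Proof.} We have $F_{t+h}=(e^{h\Delta_\Gamma}F_t)(\psi+h\Phi)+hJ+o(h)$ as
$h\downarrow0$. Let $r'=r(t+h)$. By Lemma 3(b,c),
\[
\|F_{t+h}\|_{r'}\le\|F_t\|_{r''}+h\|J\|_r+o(h),\qquad r''=r'(1+h\alpha)+o(h).
\]
By (\ref{speed}), $r''<r$ for small $h$, which proves the first claim. For the
second, Lemma 3(a) gives $\|F_t\|_{r''}/r'^2\le(r''/r')^2\|F_t\|_r/r^2$. \fine

\subsection{The flow equation}\label{flow}

The effective potential, defined by $e^{-\VV_t}=e^{\Delta_{g_t}}e^{-V^0}$,
solves Polchinski's equation
\begin{equation}\label{pol}
\dot\VV=\Delta_{\dot g}\VV+\tfrac12(\partial\VV,\dot g\,\partial\VV).
\end{equation}
We look for a solution of the form
\begin{equation}\label{ans}
\VV_t(\psi)=c_t+\tfrac12(\psi,\Sigma_tQ_t\psi)+V_t(Q_t\psi),\qquad
Q_t=(1+g_t\Sigma_t)^{-1},
\end{equation}
where $c_t$ is a number, $\Sigma_t$ is antisymmetric, and $V_t$ is even with
terms of degree at least $4$ only. Thus $\Sigma_t$ is the self-energy. The
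dressed propagator, the single scale propagator and the Hessian are
\[
G=Qg_t,\qquad\Gamma=Q\,\dot g_t\,Q^T,\qquad
W(\xi,\xi')=\partial_{\xi'}\partial_\xi V .
\]
We have $\partial\VV=\Sigma Q\psi+Q^T(\partial V)(Q\psi)$, and
\[
\dot Q=-Q\dot g\,\Sigma Q-G\dot\Sigma Q,\qquad
\tfrac d{dt}(\Sigma Q)=Q^T\dot\Sigma Q-\Sigma Q\,\dot g\,\Sigma Q .
\]
When these are inserted in (\ref{pol}), the terms containing $\dot g\,\Sigma Q$
cancel, and the constant terms determine $\dot c$. What remains, after renaming
$Q\psi$ as $\psi$, is
\begin{equation}\label{Vflow}
\dot V=\Delta_\Gamma V+\tfrac12(\partial V,\Gamma\partial V)
+(G\dot\Sigma\psi)\cdot\partial V-\tfrac12(\psi,\dot\Sigma\psi),\qquad
\dot\Sigma=(\Delta_\Gamma W)(0).
\end{equation}
The second equation says that the first has no quadratic part. This is a finite
system of ordinary differential equations, holomorphic in $(V,\Sigma)$ where
$1+g_t\Sigma$ is invertible. We start it from $V=V^0$, $\Sigma=0$. By
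uniqueness, the solution has the properties listed in Lemma 1. As long as it
exists, it is holomorphic in $U$, and the exponential of minus (\ref{ans})
solves the linear heat equation, so that it equals $e^{\Delta_{g_t}}e^{-V^0}$.
In particular the denominator of $\av{\cdot}_t$ is $e^{-c_t}\ne0$.

Differentiating (\ref{Vflow}) twice, we get
\begin{equation}\label{Wflow}
\dot W=\Delta_\Gamma W+\Phi\cdot\partial W-W\Gamma W+WG\dot\Sigma
+\dot\Sigma GW-\dot\Sigma,\qquad
\Phi=-\Gamma\partial V+G\dot\Sigma\psi .
\end{equation}
For an even observable $O$, define $O_t$ by
$e^{\Delta_{g_t}}(Oe^{-V^0})=O_t(Q_t\psi)e^{-\VV_t}$. The function
$O_t(Q_t\psi)$ solves the linearization of (\ref{pol}), and the same
cancellation gives
\begin{equation}\label{Oflow}
\dot O_t=\Delta_\Gamma O_t+\Phi\cdot\partial O_t,\qquad\av{O}_t=O_t(0).
\end{equation}
Finally, two Gaussian integrations by parts give
\begin{equation}\label{2pt}
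\av{\psi_\xi\psi_{\xi'}}_t=(g_t-g_t\Sigma Qg_t)(\xi,\xi')=G(\xi,\xi').
\end{equation}

The next lemma says that a small invariant self-energy does not change the size
of the propagators. It is proved in Appendix \ref{appA}.

\medskip
{\bf Lemma 5.} {\it There is $\epsilon_0>0$ such that, if $\Sigma$ is invariant
and $\tn{\Sigma}_1\le\epsilon_0$, then $\|\hat g_t\hat\Sigma\|$ and
$\|\hat\Sigma\hat g_t\|$ are at most $\frac12(1+D)^{-1}$, and:

(a) $\tn{g_t}_\nu+\tn{G}_\nu+\tn{\Gamma}_\nu\le C/\mu$;

(b) $\Gamma$ has Gram constant $\gamma=C\nu$;

(c) the entries of the kernels satisfy $|g_t|\le C$ and
$|\Gamma-\dot g_t|\le C\nu^2/(1+\mu)$.}

\subsection{The ultraviolet and infrared integration}\label{bound}

The radius must be large compared with the size $\nu$ of the fluctuations, and
small compared with $\mu^{1/2}$, where the nonlinear term would take over. We
choose
\begin{equation}\label{rad}
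r=K\log(1+\mu^{3/4}),
\end{equation}
with a constant $K\ge1$ fixed below. Since $|dt|=d\mu/\mu$, the properties that
we need are
\begin{equation}\label{rprop}
r\ge\tfrac12K\nu^{3/4},\qquad-\dot r\ge\tfrac38K\nu^{3/4},\qquad
\frac{r^3}\mu\le CK^3\nu^{3/4},\qquad
\int_0^\infty\Big(\frac{\nu^2}{r^2}+\frac{r^2}\mu\Big)\frac{d\mu}\mu<\infty .
\end{equation}
For kernels with Grassmann entries, $\tn{\cdot}_\nu$ is defined by (\ref{kn})
with $\|\cdot\|_r$ in place of the absolute value. It is still
submultiplicative. Let $W^0$ be the Hessian of $V^0$, so that
$\tn{W^0}_\nu\le3|U|r^2$, and let
\[
N(t)=r^{-2}\,\tn{W-W^0}_\nu .
\]

{\bf Theorem 2.} {\it There are $K$ and $U_0$, independent of $M$, $L$ and
$\beta$, such that for complex $|U|\le U_0$ the solution of (\ref{Vflow})
exists for all $t\ge0$, satisfies (\ref{speed}), and}
\begin{equation}\label{apriori}
N(t)\le CU_*^2(1+\mu)^{-1/2},\qquad\tn{\Sigma_t}_1\le CU_*^2,\qquad
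\|\Phi_\xi\|_r\le CU_*r^3/\mu,\qquad U_*:=|U| .
\end{equation}

{\sc Proof.} Let $U\ne0$. At $t=0$, $N$ and $\Sigma$ vanish. We work on the
maximal interval on which the solution exists, $N\le U_*$ and
$\tn{\Sigma}_1\le\epsilon_0$. There Lemma 5 applies, and
$\tn{W}_\nu\le4U_*r^2$.

By (\ref{tad}), $\dot\Sigma=(\Delta_\Gamma(W-W^0))(0)$. Hence Lemma 3(d) gives
\begin{equation}\label{sdot}
\tn{\dot\Sigma}_\nu\le C\nu^2N .
\end{equation}
Since $\partial_\xi V=\int_0^1ds\int d\xi'\,W(\xi,\xi')(s\psi)\,\psi_{\xi'}$,
we have $\|\partial_\xi V\|_r\le4U_*r^3$. Using also $\nu\le2r$, we obtain
\[
\|\Phi_\xi\|_r\le CU_*r^3/\mu,\qquad\alpha\le C\big(U_*r^2/\mu+\nu^2/r^2\big),
\]
with $C$ independent of $K$. By (\ref{rprop}),
$\alpha r\le C(U_*K^3+K^{-1})\nu^{3/4}$. So (\ref{speed}) holds if we first take
$K$ large, and then $U_0$ small. From now on $K$ is fixed.

By (\ref{Wflow}) and (\ref{tad}), the entries of $W-W^0$ satisfy the equation of
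Lemma 4, with
\[
J=\Phi\cdot\partial W^0-W\Gamma W+WG\dot\Sigma+\dot\Sigma GW-\dot\Sigma,\qquad
\tn{J}_\nu\le C\big(U_*^2r^4/\mu+\nu^2N\big).
\]
Here we used $\tn{\Phi\cdot\partial W^0}_\nu\le6U_*r\max_\xi\|\Phi_\xi\|_r$.
These entries have no terms of degree $0$ or $1$, and the weights in (\ref{kn})
do not increase with $t$. Summing (\ref{mp2}) with these weights, we find
\begin{equation}\label{key}
D^+N\le C\,\frac{\nu^2}{r^2}\,N+CU_*^2\,\frac{r^2}\mu .
\end{equation}
By Gronwall's lemma and (\ref{rprop}),
\[
N(t)\le CU_*^2\int_\mu^\infty\frac{r(\lambda)^2}{\lambda^2}\,d\lambda
\le CU_*^2(1+\mu)^{-1/2},
\]
where $r(\lambda)$ is (\ref{rad}) at $\mu=\lambda$. Since
$\tn{\cdot}_1\le\nu^{-1-\theta}\tn{\cdot}_\nu$, (\ref{sdot}) now gives
\[
\tn{\Sigma_t}_1\le CU_*^2\int_0^\infty
\frac{\nu^{1-\theta}}{(1+\mu)^{1/2}}\,\frac{d\mu}\mu\le CU_*^2 .
\]
For small $U_0$, these bounds are strictly better than the assumed ones. On
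bounded time intervals they keep $(V,\Sigma)$ in a compact set on which
$1+g_t\Sigma$ is invertible. The maximal interval is therefore $[0,\infty)$.
\fine

\subsection{The Schwinger functions and the free energy}\label{schw}

{\it Uniform bounds.} Let $O=\psi_{\xi_1}\cdots\psi_{\xi_n}$ with $n$ even; for
odd $n$ all the averages vanish. By Lemma 5(c), $O^0_t=e^{\Delta_{g_t}}O$ is a
polynomial in $\psi_{\xi_1},\dots,\psi_{\xi_n}$ with coefficients bounded by
$C_n$. By (\ref{Oflow}), the difference $O_t-O_t^0$, which vanishes at $t=0$,
satisfies the equation of Lemma 4 with
\[
J=\Delta_{\Gamma-\dot g_t}O^0_t+\Phi\cdot\partial O^0_t,\qquad
\|J\|_r\le C_n(1+r)^n\Big(\frac{\nu^2}{1+\mu}+\frac{r^3}\mu\Big).
\]
This bound is integrable in $d\mu/\mu$, so $\|O_t-O^0_t\|_r\le C_n$. For
$\mu\le1$ it follows that $\|O_t\|_r\le C_n$. As $\Phi(0)=0$, Lemma 3(d) then
gives $|\dot O_t(0)|\le C_n\nu^2/r^2\le C_n\mu^{1/2}$. We conclude that
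\begin{equation}\label{Obound}
|\av{O}_t|\le C_n,\qquad|\av{O}_\infty-\av{O}_t|\le C_n\mu^{1/2}.
\end{equation}

{\it Removal of the cutoffs.} We let $M\to\infty$, then $L\to\infty$, then
$\beta\to\infty$. At finite $M$ the times in $O$ are rounded to the lattice.
Fix at first $\mu>0$. In each of the three limits $g_t$ stays bounded and
converges pointwise. The limit $M\to\infty$ is uniform when the time difference
stays away from $\beta\mathbb Z$; see the end of Appendix \ref{appA}.

A Taylor coefficient of $\av{O}_t$ at $U=0$ is a finite sum of Feynman graphs in
which every vertex is connected to a point of $O$. In each graph, choose a
forest of lines that realizes these connections. By Lemma 5(a,c), the
configurations in which a line of the forest is longer than $\ell$ contribute
$O(1/\ell)$, uniformly in $M,L,\beta$. On the other configurations we use
bounded convergence. Thus every Taylor coefficient converges. By the first bound
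in (\ref{Obound}) and Vitali's theorem, $\av{O}_t$ converges locally uniformly
in $|U|<U_0$. By the second bound, the same is true of $\av{O}_\infty$.

It remains to identify the limit $M\to\infty$ of $\av{O}_\infty$. The limit of
$g_\infty$ is the free propagator, equal at equal times to the mean of its one
sided limits. This is the contraction that the Wick rule assigns to
antisymmetrized products, and $(n_\uparrow-\frac12)(n_\downarrow-\frac12)$ is
such a product. Hence the limiting Taylor coefficients are those of the Dyson
series of $S_n^{\beta,\Lambda}$. Since $S_n^{\beta,\Lambda}$ is real analytic
for all real $U$, it coincides with $\lim_M\av{O}_\infty$ on $(-U_0,U_0)$. After
decreasing $U_0$, this proves Theorem 1(i) for the Schwinger functions.

The $U$ derivative of the finite volume free energy is
$2\av{(n_{\vec x,\uparrow}-\frac12)(n_{\vec x,\downarrow}-\frac12)}
_{\beta,\Lambda}$, which is a four point function at coinciding points. At $U=0$
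the free energy is the average over $\vec k$ of
$-\frac2\beta\log(2+2\cosh\beta|v|)$, which converges as $L\to\infty$ and
$\beta\to\infty$. Integrating in $U$, we get the rest of (i).

\subsection{The two point Schwinger function}\label{two}

By Theorem 2, the functions $\hat\Sigma_\infty(\kk)$ are holomorphic in $U$ and
have $C^{1+\theta}$ norm at most $C|U|^2$. By the theorems of Montel and
Ascoli--Arzel\`a, they converge along subsequences of our three limits, locally
uniformly in $(U,\kk)$ and together with their first derivatives. The limit
$\hat\Sigma$ obeys the same bound and has the expansion of Lemma 2. Its
coefficients $z,z'$ are analytic in $U$, of order $U^2$, and real for real $U$.

By (\ref{2pt}), the regularized two point function is
$(1+\hat g_\infty\hat\Sigma_\infty)^{-1}\hat g_\infty$. By Lemma 5, it differs
from $\hat g_\infty$ by at most $1/(D(1+D))$. By (\ref{count}), the regions
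$D\le\lambda$ and $D\ge1/\lambda$ contribute $O(\lambda)$ to the Fourier sum of
this difference, uniformly. We can therefore pass to the limit, and obtain
\begin{equation}
\hat S(\kk)=\big(A(\kk)+\hat\Sigma(\kk)\big)^{-1},\qquad
\|A^{-1}\hat\Sigma\|\le\tfrac12 .
\end{equation}
In particular $\hat\Sigma$ does not depend on the subsequences, and $\hat S$ is
$C^1$ away from the Fermi points. Near $\pp_F^\omega$ we have
$A+\hat\Sigma=Z\,A_\omega(\kk';1,v_F)+O(|\kk'|^{1+\theta})$, with
\begin{equation}\label{Zv}
Z=1+z,\qquad v_F=\frac32\,\frac{1+z'}{1+z}.
\end{equation}
Since $\|A_\omega(\kk';1,v_F)^{-1}\|\le C/|\kk'|$, this is (\ref{main}). This
proves (ii), and also the expansions in (iii). The signs of $a$ and $b$ are
determined in Appendix \ref{appB}. \fine

\appendix

\section{Bounds on the propagators}\label{appA}

We prove Lemma 5. By Lemma 2, $\|\hat\Sigma\|\le C\epsilon_0\min(D,1)$, while
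$\|\hat g_t\|\le1/D$. This gives the first claim.

{\it Proof of (a).} We work in infinite space-time, with time step $\eta$, and
we write $\tn{\varphi}_\nu$ for the norm of the kernel with Fourier transform
$\varphi$. Restricting $\varphi$ to ${\cal D}$ amounts to summing the kernel,
with signs, over the periods, and this does not increase the norm.
Transposition changes the norm by at most a factor $2$.

For $\lambda\le M$ let $\bar\lambda=\min(\lambda,1)$. Call $\varphi$ a
\emph{symbol of scale $\lambda$} if it is supported in $\{D\le4\lambda\}$ and
$\|\partial_{k_0}^i\partial_{\vec k}^j\varphi\|\le
C\lambda^{-i}\bar\lambda^{-|j|}$ for $i+|j|\le6$. Integrating by parts, we bound
its kernel by
$C\lambda\bar\lambda^2(1+\lambda|x_0|+\bar\lambda|\vec x|)^{-6}$. Since
$\lambda\eta\le1$, this gives $\tn{\varphi}_{\bar\lambda}\le C$.

Let $f_1$ be smooth, supported in $[\frac12,4]$ and equal to $1$ on $[1,2]$, and
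let $\varphi_\lambda=f_1(D/\lambda)\hat g_t$. Both
$\lambda f(D/\lambda)A^{-1}$ and $\lambda\varphi_\lambda$ are symbols of scale
$\lambda$, uniformly in $t$ and $M$. We claim that
\begin{equation}\label{wiener}
\tn{\varphi_\lambda\hat\Sigma}_{\bar\lambda}
+\tn{\hat\Sigma\varphi_\lambda}_{\bar\lambda}\le C\tn{\Sigma}_1 .
\end{equation}
If $\lambda$ is bounded away from zero, this follows from submultiplicativity.
If $\lambda$ is small, $\varphi_\lambda$ is the sum of two pieces
$\varphi^\omega_\lambda$ supported near the Fermi points. Since
$\hat\Sigma(\pp_F^\omega)=0$, each entry of $\hat\Sigma$ can be written, in
terms of its Fourier coefficients, as
\[
\hat\Sigma(\pp_F^\omega+\kk')_{\rho\rho'}=\int d\yy\,\Sigma_{\rho\rho'}(\yy)\,
e^{i\pp_F^\omega\cdot\yy}\,\big(e^{i\kk'\cdot\yy}-1\big).
\]
If $\lambda|\yy|\le1$, then $(e^{i\kk'\cdot\yy}-1)\varphi_\lambda^\omega$ is
$|\yy|$ times a symbol of scale $\lambda$, and its norm is at most $C|\yy|$. If
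$\lambda|\yy|>1$, the exponential translates the kernel by $\yy$, and the norm
is at most $C\lambda^{-1}(\lambda|\yy|)^{1+\theta}\le C|\yy|^{1+\theta}$.
Integrating over $\yy$, we get (\ref{wiener}).

Take $\epsilon_0$ so small that (\ref{wiener}) is at most $\frac12$. On the
support of $f(D/\lambda)$, the matrices $(1+\hat g_t\hat\Sigma)^{-1}$ and
$(1+\hat\Sigma\hat g_t)^{-1}$ coincide with $(1+\varphi_\lambda\hat\Sigma)^{-1}$
and $(1+\hat\Sigma\varphi_\lambda)^{-1}$. These have norm at most $2$, by the
Neumann series. Taking $\lambda=\mu$, we get the bound on
\[
\hat\Gamma=(1+\hat g_t\hat\Sigma)^{-1}f(D/\mu)A^{-1}(1+\hat\Sigma\hat g_t)^{-1}.
\]
For $g_t$ and $G$ we insert the integral (\ref{gt}). Since
$\nu\le\bar\lambda$ for $\lambda\ge\mu$, their norms are at most
$C\int_\mu^\infty\lambda^{-2}d\lambda=C/\mu$.

{\it Proof of (b).} Regard $\Gamma$ as a matrix, with polar decomposition
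${\cal U}|\Gamma|$. If $e_\xi$ is the standard basis, take
$u_\xi=|\Gamma|^{1/2}{\cal U}^*e_\xi$ and $w_\xi=|\Gamma|^{1/2}e_\xi$. Their
squared norms are diagonal entries of $|\Gamma^*|$ and $|\Gamma|$. These are at
most $(\beta|\Lambda|)^{-1}\sum_\kk\|\hat\Gamma(\kk)\|\le C\nu^2$, by
(\ref{count}).

{\it Proof of (c).} The Fourier transform of $\Gamma-\dot g_t$ is supported in
$\{D\le2\mu\}$ and bounded by $C/(\mu(1+\mu))$. So the second bound follows from
(\ref{count}). For the first, let $g^{(\lambda)}$ be the kernel of
$f(D/\lambda)A^{-1}$ on the torus, at time difference $|x_0|\le\beta/2$. Then
\begin{equation}\label{point}
|g^{(\lambda)}|\le C\lambda^2\quad(\lambda\le1),\qquad
|g^{(\lambda)}|\le\frac C\lambda+C\min\Big(\lambda|x_0|,\frac1{\lambda|x_0|}\Big)
\quad(\lambda\ge1).
\end{equation}
Indeed, (\ref{count}) gives the case $\lambda\le1$. For $\lambda\ge1$ it also
handles the off-diagonal entries, whose Fourier transforms are
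$O(\lambda^{-2})$. The diagonal entries are odd in $k_0$. They are bounded by
$C\lambda|x_0|$ because $|\sin k_0x_0|\le2\lambda|x_0|$, and by
$C/(\lambda|x_0|)$ after one summation by parts in $k_0$. The integral of
(\ref{point}) in $d\lambda/\lambda$ is bounded uniformly in $x_0$, which proves
(c).

Each $g^{(\lambda)}$ is a Riemann sum of a smooth function with compact support,
so it converges as $L\to\infty$ and $\beta\to\infty$. Together with
(\ref{point}), this gives the convergence of $g_t$ and $g_\infty$ used in
Sec.~\ref{schw}.

\section{The second order coefficients}\label{appB}

In this Appendix $E=|v(\vec k)|$, $\av{\cdot}$ is the average over the Brillouin
zone, and $m_s=\av{E^s}$. Clearly $m_2=3$. The variable $E$ is the distance
covered by three unit steps in independent uniform directions. The closed forms
and the recursion proved in \cite{BNSW} for its moments give
\begin{equation}\label{mom}
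m_{-1}=\frac{3\,\Gamma(1/3)^6}{2^{11/3}\pi^4}=0.896440\ldots,\quad
m_1=m_{-1}+\frac6{\pi^2m_{-1}}=1.574597\ldots,\quad
m_3=\frac{14}3m_1-m_{-1}=6.451679\ldots
\end{equation}

By (\ref{tad}) there are no tadpoles, so the coefficient of $U^2$ in
$\Sigma_\infty(\xx,\yy)$ is $g_\infty(\xx,\yy)^2g_\infty(\yy,\xx)$. It converges
pointwise and boundedly when the cutoffs are removed. By Theorem 2 and Cauchy's
estimate, its norm $\tn{\cdot}_1$ stays bounded. We can thus pass to the limit
in the first moments (\ref{zz}). At zero temperature
$g=\frac12({\rm sgn}\,x_0-T/|T|)\,e^{-|x_0||T|}$. For $\vec x\in\BB$ and
$\vec y\in\BB+\vec\delta_1$, let
\[
P_\tau(\vec x)=\av{e^{-i\vec k\cdot\vec x}e^{-\tau E}},\qquad
Y_\tau(\vec y)=\av{e^{-i\vec k\cdot(\vec y-\vec\delta_1)}\,vE^{-1}e^{-\tau E}} .
\]
The second order self-energy is $-\frac18{\rm sgn}(x_0)P_{|x_0|}^3$ within a
sublattice, and $-\frac18Y_{|x_0|}^3$ between the two. Hence $z=aU^2+O(U^3)$ and
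$z'=a'U^2+O(U^3)$, with
\begin{equation}\label{aa}
4a=\int_0^\infty\!d\tau\,\tau\sum_{\vec x}\cos(\vec p_F^{\,+}\cdot\vec x)
P_\tau(\vec x)^3=\av{\EE^{-2}},\qquad
4a'=\frac13\int_0^\infty\!d\tau\sum_{\vec y}\kappa(\vec y)Y_\tau(\vec y)^3 .
\end{equation}
Here $\EE=E_1+E_2+E_3$, $E_i=|v(\vec k_i)|$, and the average is over
$\vec k_1+\vec k_2+\vec k_3=\vec p_F^{\,+}$. In particular $a>0$. By (\ref{Zv}),
$b=\frac32(a'-a)$. We show below that $4a>0.055$ and $4|a'|<0.054$, so that
$b<0$.

The same formula explains Remark 3. At order $U^2$,
$\hat\Sigma_{11}(k_0,\vec0)=-\frac i4k_0\av{(k_0^2+\EE^2)^{-1}}$, now with
$\vec k_1+\vec k_2+\vec k_3=0$. Since $3\vec p_F^{\,+}\equiv0$, the function
$\EE$ has a linear zero in this four dimensional space. Thus
$\av{\EE^{-4}}=\infty$, and there is no third derivative at $k_0=0$.

\subsection{Lower bound on $a$}

We use the identity
\[
324\,\EE^{-2}-(207-99\EE+17\EE^2-\EE^3)=\EE^{-2}(1+\EE)(\EE-3)^2(\EE-6)^2\ge0 .
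\]
Any two of the $\vec k_i$ are independent and uniform. Taking averages, we get
\[
324\cdot4a\ge360-351m_1+102m_1^2-3m_3-6\av{E_1E_2E_3}.
\]
If $\hat E(\vec x)=\av{e^{-i\vec k\cdot\vec x}E}$, then
$\av{E_1E_2E_3}=\sum_{\vec x}\cos(\vec p_F^{\,+}\cdot\vec x)\hat E(\vec x)^3$,
with $\hat E(0)=m_1$. The function $E^2-3$ is the sum of
$e^{i\vec k\cdot\vec x}$ over the six shortest vectors of $\BB$. On these
vectors, therefore, $\hat E=p:=(m_3-3m_1)/6$, and the cosine is $-\frac12$. By
Parseval's identity, the sum of $\hat E^2$ over all the other $\vec x\neq0$ is
$3-m_1^2-6p^2$. Hence
\[
\av{E_1E_2E_3}\le m_1^3-3p^3+(3-m_1^2-6p^2)^{3/2}<3.836 .
\]
It follows that $324\cdot4a>17.83$, so $4a>0.055$.

\subsection{Upper bound on $|a'|$}

Let $B=m_{-1}-m_1/3=0.37157\ldots$ We prove below that
\begin{equation}\label{row}
|\kappa(\vec y)Y_\tau(\vec y)|\le B\qquad\text{for }|\vec y|>1,\ \tau\ge0 .
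\end{equation}
On the three neighbors of the origin, $\kappa=1$ and
$Y_\tau=\frac13\av{Ee^{-\tau E}}=:s_\tau$. Let $I=\int_0^\infty s_\tau^2d\tau$.
By Jensen's inequality $s_\tau\ge\frac13m_1e^{-3\tau/m_1}$, so $I\ge m_1^3/54$.
Write the integrals of $s_\tau^2$ and $s_\tau^3$ as averages over independent
copies of $E$. The inequality
$(E_1+E_2+E_3)^{-1}\le\frac29\sum_{i<j}(E_i+E_j)^{-1}$ then gives
$\int_0^\infty s_\tau^3d\tau\le\frac29m_1I$. By Parseval's identity,
$\int_0^\infty d\tau\sum_{\vec y}Y_\tau^2=m_{-1}/2$. So (\ref{aa}) and
(\ref{row}) imply
\[
4|a'|\le\frac29m_1I+\frac B3\Big(\frac{m_{-1}}2-3I\Big)
\le\frac{Bm_{-1}}6-\Big(B-\frac29m_1\Big)\frac{m_1^3}{54}
<0.05552-0.00156<0.054 .
\]

{\it Proof of (\ref{row}).} Both $\kappa$ and $Y_\tau$ are invariant under
rotations by $2\pi/3$. So we may assume
$|y_1|=\max_j|\vec y\cdot\vec\delta_j|\ge|\kappa(\vec y)|$. Since
$|\vec y|\ge2$, we then have $|y_1|>1$, that is, $y_1=1-\frac32n$ with $n\ge2$
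or $n\le-1$.

We parametrize the Brillouin zone by $\zeta=-e^{-3ik_1/2}$ and
$q=\frac{\sqrt3}2k_2\in[-\frac\pi2,\frac\pi2]$. Let $u=2\cos q$ and
$x=\min(u,1/u)$. Then $v=1-u\zeta$ and $E^2=(1-u\zeta)(1-u/\zeta)$, and
$Y_\tau(\vec y)$ is the average over $q$ of
\[
(-1)^ne^{-ik_2y_2}\oint\frac{d\zeta}{2\pi i\zeta}\,\zeta^{-n}(1-u\zeta)
E^{-1}e^{-\tau E}.
\]
In the unit disc cut along $[0,x]$, $E$ is analytic with positive real part. On
the two sides of the cut it equals $\pm i|E|$. We shrink the contour onto the
cut, after replacing $\zeta$ by $1/\zeta$ if $n\ge2$. The jump depends on $\tau$
only through a factor $\cos(\tau|E|)$. Thus the contour integral has modulus at
most
\[
F_n=\frac1\pi\int_0^xt^{j-1/2}\Big(\frac{u-t}{1-ut}\Big)^{\pm1/2}dt,
\]
where $j=n-1$ and the sign is $+$ if $n\ge2$, while $j=-n$ and the sign is $-$
if $n\le-1$. For $\tau=0$ equality holds, and the sign of the integral does not
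depend on $q$. It is enough to show that $|y_1|\av{F_n}\le B$.

\medskip
{\it The case $n=2$.} By the last observation,
$|y_1|\av{F_2}=2|Y_0(-2\vec\delta_1)|$. Let
$w=\sum_je^{i\vec k\cdot\vec\delta_j}$, so that $|w|=E$ and
$\sum_je^{2i\vec k\cdot\vec\delta_j}=w^2-2w^*$. Averaging over the rotations, we
get $Y_0(-2\vec\delta_1)=\frac13(\av{{\rm Re}\,w^3/E}-2m_1)$. Direct
differentiation gives
\[
\nabla^2E^2=9-3E^2,\qquad|\nabla E^2|^2=6\,{\rm Re}\,w^3+9E^2-3E^4 .
\]
So the identity $\av{\nabla^2E^3}=0$ reads
$\av{{\rm Re}\,w^3/E}=\frac32(m_3-3m_1)$. By (\ref{mom}),
$2|Y_0(-2\vec\delta_1)|=\frac{13}3m_1-m_3=B$.

\medskip
{\it The other cases.} Let $\ell=j+\frac12$, and substitute $t=xs$. If $n\ge2$
and $u<1$, or if $n\le-1$ and $u>1$, then
\[
F_n=\frac{x^{j+1}}\pi\int_0^1s^{j-1/2}\Big(\frac{1-s}{1-x^2s}\Big)^{1/2}ds
\le\frac{x^{j+1}}{\pi\ell}.
\]
In the remaining two cases, Jensen's inequality for the weight
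$s^{j-1/2}(1-s)^{-1/2}$ gives
\[
F_n=\frac{x^j}\pi\int_0^1s^{j-1/2}\Big(\frac{1-x^2s}{1-s}\Big)^{1/2}ds
\le x^j\,4^{-j}\binom{2j}j\Big(1-\frac{\ell x^2}{j+1}\Big)^{1/2}.
\]
Using Wallis' bound $4^{-j}\binom{2j}j\le(\pi(j+\frac14))^{-1/2}$ and
$\ell^2\le(j+\frac14)(j+1)$, we get
\[
(\ell F_n)^2\le h_j/\pi,\qquad h_j=x^{2j}\big(1+j(1-x^2)\big).
\]
Note that $h_j-h_{j+1}=(j+1)x^{2j}(1-x^2)^2\ge0$.

Let $\av{\cdot}_>$ and $\av{\cdot}_<$ be the parts of the average over $q$ with
$u>1$ and $u<1$. They have masses $\frac23$ and $\frac13$. Elementary
integrations give
\[
\av{x^{2j}}_>=\frac{\sqrt3}{2\pi}\times\Big(1,\frac12,\frac3{10},
\frac{29}{140}\Big)\quad(j=1,2,3,4),\qquad
\av{h_1}_<=\frac{3\sqrt3}{2\pi}-\frac23,\qquad
\av{x^3}_<\le\frac1{2\sqrt3\,\pi}.
\]
Moreover $|y_1|/\ell$ is at most $\frac53$ for $n\le-1$, equal to $\frac75$ for
$n=3$, and at most $\frac32$ for $n\ge4$. By the Cauchy--Schwarz inequality,
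$|y_1|\av{F_n}$ is therefore bounded by
\begin{align*}
n\le-1:&\quad\tfrac53\Big[\big(\tfrac1{3\pi}\av{h_1}_<\big)^{1/2}
+\tfrac1\pi\av{x^2}_>\Big]<\tfrac53\,(0.1305+0.0878),\\
n=3:&\quad\tfrac75\Big[\big(\tfrac2{3\pi}\av{h_2}_>\big)^{1/2}
+\tfrac1\pi\av{x^3}_<\Big]<\tfrac75\,(0.2295+0.0293),\\
n\ge4:&\quad\tfrac32\Big[\big(\tfrac2{3\pi}\av{h_3}_>\big)^{1/2}
+\tfrac1\pi\av{x^3}_<\Big]<\tfrac32\,(0.1840+0.0293).
\end{align*}
The three numbers are smaller than $0.365<B$. This proves (\ref{row}), and
completes the proof of Theorem 1. \fine

\end{document}
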